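# Bond survival and the diffusion of silicon and oxygen in silica

Claude

*Autonomous unpublished manuscript*

**Abstract.** A catalog of activated events does not by itself tell how fast the atoms of a glass diffuse. We make this connection for a harmonic model of silica that relaxes through dangling bonds, with an arbitrary distribution of barriers and a large class of three-dimensional networks. We prove that the diffusivity of an atom with $z$ bonds is proportional, up to a logarithmic factor, to the maximum over $t$ of $u(t)^z/t$, where $u(t)$ is the fraction of bonds lost within a time $t$. The same function bounds the viscosity. Barriers that do not distinguish between the species can therefore give different activation energies for oxygen diffusion, silicon diffusion and flow. For stretched-exponential bond decay with exponent $\alpha$, these are in the ratio $\min(1,2\alpha):\min(1,4\alpha):1$. For a broad Gaussian distribution of barriers they are equally spaced to leading order.

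---

The slowing down of a network liquid is usually summarized by a few activation energies, although its dynamics consists of events with many different barriers. Mousseau, Barkema and de Leeuw [1] sampled thousands of these events in silica. They found a continuous range of barriers and a dynamics dominated by the creation, motion and annihilation of dangling bonds. Seeing no correlation between a barrier and the species that moves, they concluded that Si and O share one activation energy, which they placed at the peak of the distribution, following Ref. [2]. Experiments, however, give 4.7 eV for O and 6.0 eV for Si [3], and molecular dynamics gives 4.66 and 5.18 eV [4]. Saksaengwijit and Heuer [5] traced the simulated gap to oxygen permutations that restore the structure. Their extrapolation to the glass transition gives $D_{\rm O}/D_{\rm Si}\sim10$, against a measured value near 100. Recent simulations also find that different local variables control Si and O jumps [6]. All of this microscopic evidence is numerical. Here we derive both diffusivities and the viscosity from the barrier distribution, in a model built on the mechanisms of Ref. [1], and determine when the two species share an activation energy.

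The model has $N$ silicon atoms of valence $z=4$ and $2N$ oxygen atoms of valence $z=2$. A *network* $G$ is a list of Si–O bonds, and unused valences are dangling bonds. Each bond $e$ has a breaking rate $\gamma_e=\nu e^{-\beta E_e}$, with $\beta=1/kT$, and a strain $b_e$ with energy $\kappa b_e^2/2$. One Cartesian component suffices. The atoms perform Brownian motion with friction $\zeta$, which defines a microscopic time $t_0=\zeta/\kappa$. Displacements $w$ change the strains by $(\nabla w)_e=w_{\rm Si}-w_{\rm O}$. The transpose of $\nabla$, written ${\rm div}$, gives the net outflow at each atom of a *flow* $\phi=(\phi_e)$ along the bonds.

The network changes through Markovian events whose rates $W(G,G')$ obey detailed balance and do not depend on the strains. An event removes at most one bond and adds at most one, which covers the creation, annihilation and hopping of dangling bonds. The total rate at which $e$ is lost is $\gamma_e$. As in transient-network theory [7], every new bond is born with an independent thermal strain, even if it joins former partners. The equilibrium strains are then independent Gaussians of variance $kT/\kappa$.

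The equilibrium law of $G$ is specified as follows. We draw a perfectly coordinated network $H$ from some ensemble and delete each bond with probability $p$, where $0<p<1$. The remaining bonds receive independent rates from any one distribution with finite $\langle\gamma\rangle$ and $\langle1/\gamma\rangle$. Suitable kinetics always exist: the simplest breaks each bond at rate $\gamma_e$ and forms bonds at the rates fixed by detailed balance. Atoms can change partners when the ensemble contains different bondings of the same atoms.

We tag an atom $v$ and assume that, as $N\to\infty$, its surroundings in $H$ converge in distribution to an infinite connected network. A *cut* is a minimal finite set of bonds separating $v$ from infinity. For fixed constants $c$ and $B$ we require that:

(a) any $n$ atoms are joined to the rest by at least $cn^{2/3}$ bonds;

(b) there are at most $B^n$ cuts of $n$ bonds;

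(c) no cut has fewer than $z$ bonds.

Condition (a) says that the network is at least three-dimensional, and (b) is the usual Peierls condition [8]. All three hold for cristobalite, and for the tree obtained by pairing valences at random. Neither periodicity nor absence of rings is needed.

To define the viscosity, each bond also carries a fixed lever arm $a_e$, with $|a_e|\le1$, by which a unit shear changes its strain. The oriented lever arms must sum to zero around all rings within a distance of a typical atom that diverges with $N$. In a periodic cell, where $a_e$ is a projection of the bond, only rings that wrap the cell have a nonzero sum. With the stress $\Sigma=\kappa\,a\cdot b$, the viscosity per formula unit is
$$\eta=\frac1{NkT}\int_0^\infty\langle\Sigma(0)\Sigma(t)\rangle\,dt .$$
We write $\mu(u)$ for the shear modulus per formula unit of $H$ with a random fraction $u$ of its bonds removed.

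The results below are theorems about this model, not about a particular interatomic potential. The model omits correlations between barriers, events that break several bonds at once, and any memory of the old strain when a bond re-forms. The last omission excludes the permutations of Ref. [5]. A bounded dependence of the rates on strain or on nearby defects is harmless. Multiplying the rate of each event and of its reverse by a common factor between $1/M$ and $M$ changes the form (7) below, and hence the transport coefficients, by at most a factor $M$.

Everything is expressed through the bond survival function $P_B(t)=\langle e^{-\gamma t}\rangle$, a quantity measured in simulations [4]. The probability that a valence is not held by one and the same bond throughout a time $t$ is
$$u(t)=p+(1-p)\,[1-P_B(t)]. \tag{1}$$
Our main result is that the diffusivity $D_z$ of an atom of valence $z$ obeys
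$$\frac1{z+1}\,\sup_{t\ge t_0}\frac{u(t)^z}{t}\;\le\;\frac{\kappa D_z}{kT}\;\le\;C\Bigg[\sum_{j\ge0}\sqrt{\frac{u(t_j)^z}{t_j}}\;\Bigg]^2,\qquad t_j=2^jt_0, \tag{2}$$
where $C$ depends only on $c$ and $B$. If $\tau_m$ is the median of $1/\gamma$, the viscosity obeys
$$\tfrac12\sup_{t>0}\;t\,\mu\big(u(t)\big)\;\le\;\eta\;\le\;C'\kappa\,(t_0+\tau_m), \tag{3}$$
with a numerical constant $C'$. The lower bounds hold for every $N$, and the upper bounds as $N\to\infty$.

Beyond $\tau_m$, the function $u$ is of order one and the terms of the sum decrease geometrically. The two sides of (2) therefore differ at most by a factor of order $[1+\ln(1+\tau_m/t_0)]^2$. This does not affect activation energies.

We first draw the consequences, assuming that weak dilution leaves the network stiff: $\mu(u_*)$ stays positive as $N\to\infty$ for some $u_*>0$. Since $u\le1$, Eq. (2) shows that oxygen is never slower than silicon by more than the logarithmic factor. If $u(t_0)\le u_*$, evaluating both lower bounds at the time when $u(t)=u_*$ gives a Stokes–Einstein inequality,
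$$D_{\rm Si}\,\eta\ge kT\,u_*^4\,\mu(u_*)/10\kappa .$$
For any barrier distribution that leads to Arrhenius laws as $T\to0$, the activation energies are thus ordered as $E_{\rm O}\le E_{\rm Si}\le E_\eta$.

Two examples show when these inequalities are strict. In both we take $p^2\le t_0/\tau_m\ll1$. The term $p$ in (1) then adds at most order $1/\tau_m$ to (2), so free atoms do not dominate. We write $\asymp$ for equality up to bounded factors.

Let $P_B(t)=\exp[-(t/\tau)^\alpha]$ with $0<\alpha\le1$, and lower all rates above $1/t_0$ to that value. For $t\ge t_0$ this cutoff changes $u$ only by a bounded factor, so $u(t)\asymp p+\min[1,(t/\tau)^\alpha]$ and $\tau_m\asymp\tau$. The sum in (2) is geometric. It is dominated by $t\approx\tau$ if $z\alpha>1$, and by $t\approx t_0$ if $z\alpha<1$. Hence
$$D_z\asymp\frac{kT}{\zeta}\Big(\frac{t_0}{\tau}\Big)^{\min(1,z\alpha)},\qquad \eta\asymp\kappa\tau, \tag{4}$$
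with a logarithmic uncertainty only at $z\alpha=1$. For fixed $\alpha$ and an Arrhenius $\tau$,
$$E_{\rm O}:E_{\rm Si}:E_\eta=\min(1,2\alpha):\min(1,4\alpha):1. \tag{5}$$
The conclusion of Ref. [1] thus holds exactly when $\alpha\ge1/2$. For $1/4\le\alpha<1/2$, oxygen decouples while silicon still follows the viscosity. Below $1/4$, all three energies differ.

Next let the barriers be Gaussian, with peak $E_m$ and standard deviation $\sigma$. Put $s=\beta\sigma\ge1$ and assume $t_0\le\tau_me^{-s^2/2}$. Then
$$\ln\frac{\kappa\tau_mD_z}{kT}=\frac{s^2}{2z}+O(1+\ln s),\qquad \ln\frac{\eta}{\kappa\tau_m}=O(s). \tag{6}$$
To see this, write $t=\tau_me^{-sy}$. At $y=s/z$ we have
$$u\ge(1-e^{-1})\,{\rm Prob}(\gamma t>1)\ge{\rm const}\times s^{-1}e^{-s^2/2z^2},$$
which gives the lower bound on $D_z$. For the upper bound, use $1-P_B\le\langle(\gamma t)^\theta\rangle=e^{-\theta sy+\theta^2s^2/2}$, valid for $0\le\theta\le1$. The better of the two choices $\theta=(1\pm1/s)/z$ gives
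$$\frac{(1-P_B)^z}{t}\le\frac1{\tau_m}\exp\Big[\frac{s^2+1}{2z}-\Big|y-\frac sz\Big|\Big].$$
The times $t_j$ are spaced by $(\ln2)/s$ in $y$, so the squared sum costs a factor of order $s^2$. Finally, $1-P_B\le{\rm Prob}(\gamma t>e^{-sy/2})+e^{-sy/2}$, so $u\le u_*$ at a large value of $y$ independent of $s$. This gives the estimate of $\eta$.

The leading terms of (6) correspond to the apparent activation energies
$$E_{\rm O}=E_m-\beta\sigma^2/2,\qquad E_{\rm Si}=E_m-\beta\sigma^2/4,\qquad E_\eta=E_m .$$
To this order the peak of the distribution governs flow but not diffusion, and $E_\eta=2E_{\rm Si}-E_{\rm O}$.

With the measured diffusion energies [3], this relation gives 7.3 eV, near the upper end of the range of about 5.3–7.4 eV reported for the viscosity [9]. The comparison is only indicative, because the observed gap implies $s\approx6$, where the corrections in (6) are not small. In the simulated melt, $D_{\rm O}$ follows the bond lifetime [4] and the gap is accounted for by permutations [5]. The effect found here is a separate one, which could add to theirs at lower temperatures.

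These examples also show why event statistics can mislead. With the simplest kinetics, the displacements that follow the breaking of a bond depend only on the topology and the strains. Both are independent of the bond's barrier. A catalog of such events shows no correlation between the barrier and the species that moves, even when $E_{\rm O}<E_{\rm Si}$.

We now prove (2) and (3). For a reversible process and an observable $f$ of zero mean [10],
$$\int_0^\infty\langle f(0)f(t)\rangle\,dt=\sup_\chi\,[\,2\langle f\chi\rangle-{\cal E}(\chi)\,].$$
Here the Dirichlet form is
$${\cal E}(\chi)=\frac{kT}{\zeta}\sum_i\langle(\partial_i\chi)^2\rangle+\frac12\Big\langle\sum_{G'}W(G,G')\,(\chi'-\chi)^2\Big\rangle , \tag{7}$$
where $\partial_i$ displaces atom $i$ and $\chi'$ is the value after an event. The sum over $G'$ includes the rate and strain of any new bond.

We need (7) for the stress and for the drift $V=-(\kappa/\zeta)({\rm div}\,b)_v$ of the tagged atom. Both are linear in $b$. Given $\chi$, put $\phi_e(G)=\langle\partial\chi/\partial b_e\,|\,G\rangle$, with $\phi_e=0$ on absent bonds. Replacing $\chi$ by $\phi\cdot b$ leaves $\langle f\chi\rangle$ unchanged, by Gaussian integration by parts. It cannot increase the first term of (7), by Jensen's inequality. Nor can it increase the second, since $[\phi(G')-\phi(G)]\cdot b$ is the orthogonal projection of $\chi'-\chi$ on the linear functions of the strains of $G\cup G'$. Linear trial functions therefore suffice, and for them
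$${\cal E}=kT\Big[\frac{\langle|{\rm div}\,\phi|^2\rangle}{\zeta}+\frac{J(\phi)}{\kappa}\Big],\qquad J(\phi)=\frac12\Big\langle\sum_{G'}W(G,G')\,|\phi(G')-\phi(G)|^2\Big\rangle .$$
All norms are Euclidean.

The displacement of $v$ differs from $\int V\,dt$ by a noise of variance $2kTt/\zeta$. Under time reversal the displacement is odd and the integral is even, so the two are uncorrelated. It follows that $D_z=kT/\zeta-\int_0^\infty\langle V(0)V(t)\rangle dt$. Writing $\delta_v$ for a unit source at $v$, we obtain the exact formulas
$$\frac{D_z}{kT}=\inf_\phi\Big[\frac{\langle|\delta_v-{\rm div}\,\phi|^2\rangle}{\zeta}+\frac{J(\phi)}{\kappa}\Big], \tag{8}$$
$$N\eta=\sup_\phi\Big[2\langle a\cdot\phi\rangle-\frac{\langle|{\rm div}\,\phi|^2\rangle}{\zeta}-\frac{J(\phi)}{\kappa}\Big]. \tag{9}$$
In (8), the flow describes how the network carries a unit force applied to $v$, and $J$ is the cost of rerouting that force as bonds change.

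The details of the kinetics drop out through the bounds
$$\Big\langle\sum_e\gamma_e\phi_e^2\Big\rangle\le J(\phi)\le2\Big\langle\sum_e\gamma_e\,|\phi(G)-\phi(G\setminus e)|^2\Big\rangle . \tag{10}$$
For the left inequality, keep only the components of $\phi(G')-\phi(G)$ on the lost and the gained bond. For the right one, pass through $G\cap G'$ and use $|X+Y|^2\le2|X|^2+2|Y|^2$. In both cases detailed balance makes gains contribute as much as losses.

The lower bound in (2) is local. Insert the left side of (10) in (8), and keep only the terms for $v$ and its own bonds. The Cauchy–Schwarz inequality gives
$$\frac{D_z}{kT}\ge\Big\langle\frac1{\zeta+\kappa\sum_{i=1}^z\tau_i}\Big\rangle\ge\frac1{(z+1)\kappa}\Big\langle\frac1{\max(t_0,\tau_1,\dots,\tau_z)}\Big\rangle ,$$
where $\tau_i=1/\gamma_i$ for a bond and $\tau_i=0$ for a dangling valence. The friction $\kappa/\gamma$ per bond is familiar from reversible polymer networks and multivalent binding [11]. By independence, for $t\ge t_0$,
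$$u(t)^z=\Big\langle\prod_{i=1}^z(1-e^{-t/\tau_i})\Big\rangle\le\Big\langle\frac{t}{\max(t_0,\tau_1,\dots,\tau_z)}\Big\rangle .$$
This proves the left side of (2).

The upper bound requires a flow that changes little when bonds break, and we construct one by averaging. Give each bond of $G$ an independent exponential lifetime $\ell_e$ of rate $\gamma_e$, and let $S_t$ be the set of bonds with $\ell_e>t$. In equilibrium, $S_t$ is $H$ with each bond removed independently with probability $u(t)$. Let $F$ be any flow on $S_t$ that depends only on the bonds of $S_t$ and their lifetimes. Denoting the average over lifetimes by a bar, we claim that
$$\sum_e\gamma_e\,|\bar F(G)-\bar F(G\setminus e)|^2\le\overline{|F|^2}/t . \tag{11}$$

Deleting $e$ has the same effect on $F$ as conditioning on $\ell_e\le t$. Therefore
$$\bar F(G)-\bar F(G\setminus e)=\overline{F\xi_e},\qquad \xi_e=1-\frac{{\bf 1}[\ell_e\le t]}{1-e^{-\gamma_et}} .$$
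The $\xi_e$ are independent, with zero mean and variance $(e^{\gamma_et}-1)^{-1}$. Bessel's inequality gives
$$\sum_e(e^{\gamma_et}-1)\,|\overline{F\xi_e}|^2\le\overline{|F|^2},$$
and (11) follows from $e^{\gamma_et}-1\ge\gamma_et$. This is a discrete relative of the reverse Poincaré inequality for Markov semigroups [12]. It reduces the dynamical problem to a static one.

The static problem is to decide when the surviving bonds hold $v$ in place. Given $\rho$ and $0<\epsilon<1$, we say that a set $S$ of bonds *anchors* $v$ if it carries a flow $\psi$ with $|\psi|^2\le\rho$ and $|\delta_v-{\rm div}\,\psi|^2\le\epsilon$. We show that there are $\rho$ and $K$, depending only on $c$ and $B$, such that for every $\epsilon$
$$\limsup_{N\to\infty}\,{\rm Prob}(S_t\text{ does not anchor }v)\le K\,u(t)^z . \tag{12}$$
The argument combines a Peierls estimate with an isoperimetric bound on resistance, as in Refs. [13,14].

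Work first in the infinite network. Call a cut of $n$ bonds *weak* if $n<2z$ and all its bonds are lost, or if $n\ge2z$ and at least half are lost. By (b) and (c), a weak cut exists with probability at most
$$\sum_{n=z}^{2z-1}(Bu)^n+\sum_{n\ge2z}(2B\sqrt u)^n\le Ku^z$$
when $2B\sqrt u\le1/2$. For larger $u$, the bound $Ku^z$ holds trivially after enlarging $K$.

If no cut is weak, every cut keeps at least one eighth of its bonds. Let $A$ be a finite connected set of atoms containing $v$. The bonds from $A$ to the infinite components of its complement form a cut, and they are the boundary of $A$ with its holes filled. By (a), at least $(c/8)|A|^{2/3}$ surviving bonds leave $A$.

Now regard the surviving bonds as unit resistors, ground all atoms beyond some distance, and inject a unit current at $v$. For $h>0$, the atoms at potential at least $h$ form a connected set containing $v$, by the maximum principle. The currents in its $m$ boundary bonds are positive and sum to one, so at least half of them are at most $2/m$. Lowering $h$ by $2/m$ therefore either reaches zero or adds at least $m/8$ atoms. While the set has between $2^i$ and $2^{i+1}$ atoms, $m\ge m_i=(c/8)2^{2i/3}$. Passing through this range takes at most $1+8\cdot2^i/m_i$ steps, each lowering $h$ by at most $2/m_i$. The resistance is thus at most
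$$\rho=\sum_{i\ge0}\Big(\frac2{m_i}+\frac{16\cdot2^i}{m_i^2}\Big)<\infty ,$$
wherever the ground is placed.

Moving the ground to infinity gives a unit flow with $|\psi|^2\le\rho$. Since $\sum_e\psi_e^2$ converges, its restriction to a sufficiently large ball anchors $v$. Anchoring within a given ball is a local event, so its probability converges as $N\to\infty$. Letting the radius grow afterwards proves (12).

We can now assemble the trial flow. For every anchoring set $S$, fix one flow $\psi(S)$ as in the definition. Put $F_j=\psi(S_{t_j})$ if $S_{t_j}$ anchors $v$ and $S_{t_{j+1}}$ does not, and $F_j=0$ otherwise. The sets $S_t$ shrink and eventually become empty. Exactly one $F_j$ is therefore nonzero if $S_{t_0}$ anchors $v$, and none otherwise.

Take $\phi=\sum_j\bar F_j$. As $N\to\infty$, Jensen's inequality and (12) give
$$\langle|\delta_v-{\rm div}\,\phi|^2\rangle\le\epsilon+Ku(t_0)^z,\qquad\langle|F_j|^2\rangle\le\rho Ku(t_{j+1})^z .$$
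Apply (11) to each $F_j$ with $t=t_j$, and use the triangle inequality on the right side of (10). Equation (8) becomes
$$\limsup_{N\to\infty}\frac{D_z}{kT}\le\frac{\epsilon+Ku(t_0)^z}{\kappa t_0}+\frac{2\rho K}{\kappa}\Bigg[\sum_{j\ge0}\sqrt{\frac{u(t_{j+1})^z}{t_j}}\Bigg]^2 .$$
The limit may be taken inside the sum because $|F_j|^2\le\rho$ and $\sum_jt_j^{-1/2}$ converges. Letting $\epsilon\to0$ proves the right side of (2), with $C=K(1+4\rho)$.

The same averaging bounds the viscosity from below. Let $F$ be the orthogonal projection of $a$ on the divergence-free flows on $S_t$. Then
$$a\cdot F=|F|^2=\min_w\sum_{e\in S_t}(a-\nabla w)_e^2 ,$$
so that $\kappa\langle|F|^2\rangle=N\mu(u(t))$. Inserting $\phi=(\kappa t/2)\bar F$ in (9) and using (10) and (11) gives $\eta\ge t\mu(u(t))/2$.

For the opposite bound, take any displacement field $w(G)$ and write $a\cdot\phi=(a-\nabla w)\cdot\phi+w\cdot{\rm div}\,\phi$. Completing the squares in (9), with the left side of (10), gives
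$$N\eta\le\Big\langle\zeta|w|^2+\kappa\sum_e\frac{(a-\nabla w)_e^2}{\gamma_e}\Big\rangle . \tag{13}$$
Call a bond *slow* if $1/\gamma_e>\tau_m$, which has probability at most $1/2$. In any SiO$_2$ network, at most $3\cdot3^{n/2}$ self-avoiding paths of $n$ bonds start from a given atom. One of them is entirely slow with probability at most $3(\sqrt3/2)^n$.

On each cluster of slow bonds, set $w=0$ at one atom and solve $\nabla w=a$. Set $w=0$ on all other atoms. The path estimate gives $\langle|w|^2\rangle\le{\rm const}\times N$. The slow bonds then drop out of (13), and the remaining terms are at most ${\rm const}\times N\kappa(t_0+\tau_m)$.

The construction fails only on clusters containing a ring with a nonzero sum of lever arms, where we put $w=0$ instead. By the path estimate and our assumption on rings, these clusters hold a vanishing fraction of the bonds. Since $\langle1/\gamma\rangle$ is finite, they contribute $o(N)$. This completes the proof of (3).

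In this model, then, flow waits for a finite fraction of the bonds to break, whereas an atom can move as soon as it has lost its own two or four. It is well known that diffusion and viscosity weight a broad distribution of rates differently [15]. Equation (2) shows that in a covalent network the weighting is fixed by the valence. Silicon and oxygen share an activation energy when the early loss of bonds stays below a square-root law in time, and they separate when it follows a smaller power. Measuring the short-time tail of $P_B(t)$ in an atomistic model, counting only bonds that do not return, would show which case applies to silica.

---

[1] N. Mousseau, G. T. Barkema and S. W. de Leeuw, *Elementary mechanisms governing the dynamics of silica*, J. Chem. Phys. **112**, 960 (2000).

[2] Y. Limoge and J. L. Bocquet, Phys. Rev. Lett. **65**, 60 (1990).

[3] J. C. Mikkelsen, Appl. Phys. Lett. **45**, 1187 (1984); G. Brébec *et al.*, Acta Metall. **28**, 327 (1980).

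[4] J. Horbach and W. Kob, Phys. Rev. B **60**, 3169 (1999).

[5] A. Saksaengwijit and A. Heuer, arXiv:cond-mat/0609684.

[6] *Dynamic slowdown and spatial correlations in viscous silica melt: perspectives from dynamic disorder*, arXiv:2511.17887.

[7] M. S. Green and A. V. Tobolsky, J. Chem. Phys. **14**, 80 (1946).

[8] E. Babson and I. Benjamini, Proc. Amer. Math. Soc. **127**, 593 (1999).

[9] R. H. Doremus, J. Appl. Phys. **92**, 7619 (2002).

[10] C. Kipnis and S. R. S. Varadhan, Commun. Math. Phys. **104**, 1 (1986); A. De Masi, P. A. Ferrari, S. Goldstein and W. D. Wick, J. Stat. Phys. **55**, 787 (1989).

[11] L. Leibler, M. Rubinstein and R. H. Colby, Macromolecules **24**, 4701 (1991); K. Tawada and K. Sekimoto, J. Theor. Biol. **150**, 193 (1991); S. Marbach, J. A. Zheng and M. Holmes-Cerfon, arXiv:2110.03112.

[12] D. Bakry, I. Gentil and M. Ledoux, *Analysis and Geometry of Markov Diffusion Operators* (Springer, 2014).

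[13] C. Thomassen, Ann. Probab. **20**, 1592 (1992); R. Lyons, B. J. Morris and O. Schramm, arXiv:0706.0358.

[14] G. Pete, Electron. Commun. Probab. **13**, 377 (2008).

[15] M. D. Ediger, Annu. Rev. Phys. Chem. **51**, 99 (2000).
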